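\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Moeb}{Moeb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Smp}{Sp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Z}{\mathsf{C}}
\newcommand{\wt}{\mathsf{m}}

\title[Integration in arbitrary degree]{Integration over the unitary,
orthogonal and symplectic groups in arbitrary degree}
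\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins and \'Sniady computed the moments of $\U(d)$, $\Ort(d)$ and
$\Smp(d)$ in every degree $n$, and the behavior of the Weingarten function
and of its cumulants for $n$ fixed and $d$ large. We remove the restriction
on $n$ from the asymptotic results. We show that the normalized Weingarten
function is, in all degrees at once, the sequence of trace moments of a
random matrix whose norm is bounded by an absolute constant. We deduce a
Wick formula for Haar integrals, and an expansion of the cumulants to all
orders with error bounds valid for all $n$ and $d$. Relative to its value at
the identity, the Weingarten function is bounded in every degree, follows
the M\"obius function in the optimal range $n=o(d^2)$, and has a limit at
every scale of $n/d^2$. For cycles of bounded length we obtain its sign and
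a full asymptotic expansion up to degrees of order $d^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be one of the compact groups $\U(d)$, $\Ort(d)$, $\Smp(d)$, the last
one realized by matrices of size $2d$. We study its moments
\begin{equation}\label{eq:moment}
\int_G U_{i_1j_1}\cdots U_{i_nj_n}\,
\overline{U_{i'_1j'_1}}\cdots\overline{U_{i'_nj'_n}}\;dU ,
\end{equation}
and call $n$ the degree. After the work of Weingarten \cite{We} and Collins
\cite{Co}, it was shown by Collins and \'Sniady \cite{CS} that for all $n$
and $d$ these integrals are sums of values of one function $\Wg$, which
depends on a partition $\mu\vdash n$. Let $l(\mu)$ be the number of parts,
$\rk\mu=n-l(\mu)$, and
\[
w(\mu)=d^{\,n+\rk\mu}\Wg(\mu),\qquad
\Moeb(\mu)=\prod_i\frac{(-1)^{\mu_i-1}}{\mu_i}\binom{2\mu_i-2}{\mu_i-1}.
\]
(For $\Smp(d)$ we rescale $\Wg$ as in Section \ref{sec:wg}.) Let
$\kappa(\mu)$ be the cumulant of $w$ with respect to the parts of $\mu$. The
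asymptotic results of \cite{Co,CS} say that for \emph{fixed} $n$
\begin{equation}\label{eq:old}
w(\mu)=\Moeb(\mu)+O(\varepsilon_d),\qquad
\kappa(\mu)=O\big(d^{\,2-2l(\mu)}\big),
\end{equation}
where $\varepsilon_d=d^{-2}$ for $\U(d)$ and $\varepsilon_d=d^{-1}$ for the
other two groups.

Norm estimates for random matrices and the summation of matrix integrals
require $n$ to grow with $d$. Collins and Matsumoto \cite{CM17} proved that
$w(\mu)\sim\Moeb(\mu)$ uniformly in $\mu$ for $n=o(d^{4/7})$. Nissim
\cite{Ni} reached $n=o(d^{2/3})$, which is optimal because of the full
cycle. For $\U(d)$ and bounded $\rk\mu$ he also reached $n=o(d)$. These
results rest on a power series in $d^{-1}$ which no longer represents $\Wg$
when $n>d$.

In this article we treat all $n$ and $d$, for the three groups together.
The letter $C$ stands for absolute constants, which may change from line to
line. Firstly, we construct a random matrix $A$, with $\|A\|\le C$ and not
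depending on $n$, such that
\[
w(\mu)=\E\prod_i\tr\big[(AA')^{\mu_i}\big]\qquad\text{for every partition }\mu,
\]
where $A'$ is an independent copy and $\tr$ is the normalized trace. The
moments \eqref{eq:moment} are then Gaussian moments with random covariance
$A/d$ (Theorem \ref{thm:formula}). Secondly, we prove that
\[
|\kappa(\mu)|\le C^n\,l(\mu)!\;d^{\,2-2l(\mu)}\qquad\text{for all }n,d,\mu,
\]
together with an expansion to all orders with the same uniformity (Theorem
\ref{thm:cumulants}). This bound is sharp up to the value of $C$.

We then return to $\Wg$ itself. If the parts of $\mu$ are at most $h$ and
$l(\mu)\le C^{-h}d^2$, we find its sign and a full asymptotic expansion
(Theorem \ref{thm:short}). For all $n,d,\mu$ we show (Theorem
\ref{thm:all}) that
\[
\Big|\frac{w(\mu)}{w(1^n)}\Big|\le C^{\rk\mu},\qquad
\Big|\frac{w(\mu)}{w(1^n)}-\Moeb(\mu)\Big|\le
C^{\rk\mu}\Big(\frac n{d^2}+\varepsilon_d\Big).
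\]
The M\"obius function is not the limit at the scale $n\asymp d^2$. The true
limit is given, at every scale, by Theorem \ref{thm:limit}. We do not
determine the best constants, and we do not obtain an equivalent of
$\Wg(\mu)$ for all cycle types with long cycles.

Our main tool is the supremum norm of polynomials on the unit ball of a
matrix space. We estimate the character expansion at non-real values of a
parameter, and we reach the value of interest by Jensen's formula, using
that few poles lie near it.

\section{Polynomial functions of a matrix}

\subsection{The Weingarten function}\label{sec:wg}

Put $\alpha=1,2,\frac12$ for $\U(d)$, $\Ort(d)$, $\Smp(d)$ respectively, and
$\theta=1/\alpha$, $b=d\theta$. The box in row $i$ and column $j$ has
content $c(i,j)=j-1-\theta(i-1)$. We set
$(z)_\lambda=\prod_{\square\in\lambda}(z+c(\square))$. For
$\lambda\vdash n$ let $J_\lambda$ be the Jack polynomial
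\cite[VI.10]{Mac}. Then $J_\lambda(1^d)=\alpha^n(b)_\lambda$, and the square
norm of $J_\lambda$ is
\[
j_\lambda=\prod_{\square\in\lambda}
(\alpha\,\mathrm{arm}+\mathrm{leg}+1)(\alpha\,\mathrm{arm}+\mathrm{leg}+\alpha).
\]
Put $\Pl(\lambda)=\alpha^nn!/j_\lambda$ and
$\Z_\lambda=\Pl(\lambda)J_\lambda$. Define $\omega^\lambda$ by expanding the
power sums, $p_\mu=\sum_\lambda\omega^\lambda(\mu)\Z_\lambda$; one has
$\omega^\lambda(1^n)=1$. The character expansions of \cite{CS}, in the form
given in \cite{CM09} and \cite[Section 2]{Ma}, read
\begin{equation}\label{eq:wg}
\Wg(\mu)=\sum_{\lambda\vdash n,\ l(\lambda)\le d}
\frac{\Pl(\lambda)\,\omega^\lambda(\mu)}{J_\lambda(1^d)} .
\end{equation}
For $\U(d)$ and $\Ort(d)$ this is the usual Weingarten function at cycle
type, respectively coset type, $\mu$. The symplectic Weingarten function of
\cite{Ma}, at $\sigma\in S_{2n}$ of coset type $\mu$, is
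$\operatorname{sgn}(\sigma)(-1)^{\rk\mu}2^{-n-\rk\mu}\Wg(\mu)$. For $d\ge n$
the symplectic $w$ is the orthogonal one with $d$ replaced by $-2d$.

\subsection{Decomposition of the space of polynomials}

In the three cases let $V$ be the space of all complex $d\times d$ matrices,
of the symmetric ones, and of the self-dual complex $2d\times2d$ matrices.
It is the complexification of the space of Hermitian matrices over $\C$,
$\mathbb R$, $\mathbb H$, and it carries the operator norm. In the third
case the eigenvalues of $X$ and of $XY$, for $X,Y\in V$, come in equal
pairs, as do the singular values of $X$. We count each pair once, and
$\Tr$, $\det$, $\diag$ and minors are understood accordingly. We write
$\tr=\frac1d\Tr$.

Call a pair of matrices $(g,g')$ \emph{admissible} if $g'$ is arbitrary in
the first case, the transpose of $g$ in the second, and the dual of $g$ in
the third. Admissible pairs act on $V$ by $X\mapsto gXg'$. Every $X\in V$ is
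$g\diag(s_1,\dots,s_d)g'$ for a unitary admissible pair, where
$s_1\ge\dots\ge s_d$ are its singular values. In particular $X=gg'$ for an
admissible pair with $\|g\|=\|g'\|=\|X\|^{1/2}$. We need three classical
facts \cite[Chapters VII and X--XIII]{FK}.

(P1) Under this action the polynomials on $V$ form a direct sum of
inequivalent irreducible subspaces $\Pol_\lambda$, $l(\lambda)\le d$. The
space $\Pol_\lambda$ is generated by the product $\Delta_\lambda$ of the
leading principal minors of sizes $\lambda'_1,\lambda'_2,\dots$. The average
of $F\in\Pol_\lambda$ under conjugation by $G$ is
$F(I)\Z_\lambda(X)/\Z_\lambda(I)$, where symmetric polynomials are evaluated
at the eigenvalues.

(P2) The function $\Z_\lambda(XY)$ lies in $\Pol_\lambda$ in each variable,
and
\[
e^{\Tr XY}=\sum_n\sum_{\lambda\vdash n}\frac{\Z_\lambda(XY)}{n!},\qquad
\det(1-XY)^{-z}=\sum_n\sum_{\lambda\vdash n}(z)_\lambda\frac{\Z_\lambda(XY)}{n!},
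\]
the latter for $\|X\|\|Y\|<1$.

(P3) Let $b_0=1+(d-1)\theta$. A positive definite Hermitian matrix $W$ with
density proportional to $e^{-\Tr W}$ has
$\E e^{\Tr WY}=\det(1-Y)^{-b_0}$. If $(g,g')$ is a Haar distributed unitary
admissible pair and $H$ is holomorphic near the closed unit ball, then the
Cauchy--Szeg\H o formula holds:
\[
H(Y)=\E\big[H\big((gg')^{-1}\big)\det(1-Ygg')^{-b_0}\big],\qquad\|Y\|<1 .
\]

Define $F(\partial)$ by $F(\partial)e^{\Tr XY}=F(Y)e^{\Tr XY}$, and put
$\langle F,H\rangle=F(\partial)H(0)$. By (P2) the spaces $\Pol_\lambda$ are
mutually orthogonal for this bilinear form, and
\begin{equation}\label{eq:pairing}
\langle\Z_\lambda,H\rangle=n!\,H(I)\qquad(H\in\Pol_\lambda,\ \lambda\vdash n).
\end{equation}
A linear functional $\phi$ on polynomials has a formal \emph{Laplace
transform} $\hat\phi(Y)=\phi(e^{\Tr XY})$, and
$\phi(F)=\langle F,\hat\phi\rangle$.

\subsection{Bounded random matrices}

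For a function on a finite-dimensional complex normed space, $\|F\|_r$
denotes its supremum on the closed ball of radius $r$. Polynomials are
always holomorphic. A functional $\phi$ with $\phi(1)=1$ has \emph{radius at
most $r$} if $|\phi(F)|\le\|F\|_r$ for all polynomials $F$.

\begin{lemma}\label{lem:radius}
A functional has radius at most $r$ if and only if it is of the form
$F\mapsto\E F(X)$ with $\|X\|\le r$. If $\phi(1)=1$ and
$|\phi(F)|\le r^n\|F\|_1$ for every $n$ and every homogeneous $F$ of degree
$n$, then $\phi$ has radius at most $3r$.
\end{lemma}

\begin{proof}
A Hahn--Banach extension to the continuous functions on the ball has norm
$1$ and maps $1$ to $1$, so it is a probability measure. The second claim is
Bohr's argument. Let $F=\sum F_n$ with $\|F\|_{3r}\le1$. Wiener's inequality
on each complex line gives $\|F_n\|_{3r}\le1-|F_0|^2$ for $n\ge1$. Hence
$|\phi(F)|\le|F_0|+\frac12(1-|F_0|^2)\le1$.
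\end{proof}

For a family $m=(m_\lambda)$ let $T_m$ act on $\Pol_\lambda$ as the scalar
$m_\lambda$. For a symmetric polynomial $f$ in $d$ variables, $\|f\|$
denotes its supremum on the unit polydisc.

\begin{lemma}\label{lem:mult}
Suppose that $|T_mf(I)|\le M\|f\|$ for all homogeneous symmetric $f$ of
degree $n$. Then $\|T_mF\|_1\le M\|F\|_1$ for all homogeneous $F$ of degree
$n$ on $V$.
\end{lemma}

\begin{proof}
Write a point of the unit ball as $gg'$ with $\|g\|,\|g'\|\le1$. Let $f$ be
the average of $X\mapsto F(gXg')$ under conjugation by $G$. By (P1),
$T_mF(gg')=T_mf(I)$. Evaluating at diagonal matrices gives
$\|f\|\le\|F\|_1$.
\end{proof}

\section{Integration formula}

\subsection{Jacobi integrals with complex parameters}

\begin{lemma}\label{lem:jacobi}
Let $a\in\C$, $z\in\C\setminus\mathbb R$ and
$m_\lambda=(a)_\lambda/(z)_\lambda$. For homogeneous symmetric $f$ of degree
$n$,
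\[
|T_mf(I)|\le(72\Lambda^2)^n\|f\|,\qquad
\Lambda=1+\frac{|a|+|z|+4d}{|\operatorname{Im}z|}.
\]
\end{lemma}

\begin{proof}
Suppose first that $a$ and $z-a$ are real and large. By Kadell's integral
\cite{Ka}, $T_mf(I)$ is the mean of $f$ under the probability density on
$[0,1]^d$ proportional to
\[
\prod_ix_i^{a-b_0}(1-x_i)^{z-a-b_0}\prod_{i<j}|x_i-x_j|^{2\theta}.
\]
By the theorem of Edelman and Sutton \cite{ES} (see also \cite{KN}), this is
the law of the eigenvalues of $MM^t$ for the following upper bidiagonal
matrix $M$. The squares of its diagonal entries are
$u_d,u_{d-1}(1-v_{d-1}),\dots,u_1(1-v_1)$, and the squares of the entries
above them are $(1-u_d)v_{d-1},\dots,(1-u_2)v_1$. The variables are
independent, with
\[
u_i\sim\mathrm{Beta}\big(a-(d-i)\theta,\;z-a-(d-i)\theta\big),\qquad
v_i\sim\mathrm{Beta}\big(i\theta,\;z-(2d-1-i)\theta\big).
\]

Changing the sign of one entry of $M$ amounts to multiplying $M$ on both
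sides by diagonal sign matrices. So $f(MM^t)$ is a polynomial
$\tilde f(u,v)$. If $u_i,v_i$ are complex numbers of modulus at most
$3\Lambda$, the entries of $M$ are at most $3\sqrt2\Lambda$ in modulus, and
$\|MM^t\|\le72\Lambda^2$. Hence $|\tilde f|\le(72\Lambda^2)^n\|f\|$ at such
points.

We have shown that $T_mf(I)$ is obtained from $\tilde f$ by replacing the
$k$th power of each variable by its moment, which has the form
$\prod_{j<k}\frac{p+j}{r+j}$. This is an identity of rational functions of
$(a,z)$, so it holds for the parameters in the statement. For these,
$\operatorname{Im}r=\operatorname{Im}z$ and $|p-r|\le|a|+|z|+4d$, so the
$k$th moment is at most $\Lambda^k$ in modulus. By Lemma \ref{lem:radius}
these are the moments of complex random variables bounded by $3\Lambda$.
Taking them independent, we get $T_mf(I)=\E\tilde f(u,v)$, and the bound
follows.
\end{proof}

\subsection{Removal of the poles}

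Let $\Pi_q$ be the projection onto
$\mathcal Q_q=\bigoplus_{\lambda_1\le q}\Pol_\lambda$ along the other
$\Pol_\lambda$.

\begin{proposition}\label{prop:jensen}
On homogeneous polynomials of degree $n$, with the norm $\|\cdot\|_1$, the
following operators have norm at most $C^n$:
\begin{enumerate}
\item[(a)] $T_m$ with $m_\lambda=b^n/(b)_\lambda$;
\item[(b)] $\Pi_q$, for any integer $q\ge d$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mult} it suffices to consider the value at $I$ for a
symmetric $f$ with $\|f\|=1$. If $\varphi$ is rational and regular at $z_0$,
Jensen's formula gives
\begin{equation}\label{eq:jensen}
\log|\varphi(z_0)|\le\frac1{2\pi}\int_0^{2\pi}\log|\varphi(z_0+re^{it})|\,dt
+\sum_{\text{poles }p}\log^+\frac r{|p-z_0|}.
\end{equation}
We shall also use that $\sum_{k\ge1}\log^+(y/k)\le y$.

(a) Let $\varphi(z)=T_mf(I)$ with $m_\lambda=b^n/(z)_\lambda$, and take
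$z_0=b$, $r=b/2$. The quantity in Lemma \ref{lem:jacobi} is a polynomial in
$a$ whose coefficient of $a^n$ is $b^{-n}\varphi(z)$. Cauchy's estimate on
$|a|=d$ gives $|\varphi(z_0+re^{it})|\le(C/\sin^2t)^n$. So the integral in
\eqref{eq:jensen} is at most $Cn$.

A common denominator for $\varphi$ is $\prod(z+c(i,j))$, over the boxes with
$i\le d$ and $ij\le n$. The distance from $-c(i,j)$ to $b$ is at least
$\theta(d-i+1)$. A box therefore contributes to \eqref{eq:jensen} only if
$i>d/2$, and then $j\le2n/d$. The sum over the poles is at most
\[
\frac{2n}d\sum_{k\ge1}\log^+\frac{d}{2k}\le n .
\]

(b) Let $\varphi(z)=T_mf(I)$ with $m_\lambda=(-q)_\lambda/(z)_\lambda$. The
numerator vanishes exactly when $\lambda_1>q$, so
$\varphi(-q)=\Pi_qf(I)$. Take $z_0=-q$, $r=q/2$. Lemma \ref{lem:jacobi}
bounds the integral by $Cn$ again. The poles now come from the boxes with
$j\le q$ and $ij\le n$, and the distance from $-c(i,j)$ to $-q$ is at least
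$q-j+1$. A box contributes only if $j>q/2$, and then $i\le2n/q$. The sum is
at most $n$ as before.
\end{proof}

\subsection{The moments as Gaussian moments}

Let $\Gamma$ be a $d\times d$ matrix with independent Gaussian entries,
complex, real or quaternionic in the three cases, with
$\E|\Gamma_{ij}|^2=1/d$. In the last case we view it as a complex matrix of
size $2d$.

\begin{theorem}\label{thm:formula}
There is an absolute constant $\rho\ge1$ and, for each $G$, a random matrix
$A\in V$ with $\|A\|\le\rho$ such that
\begin{equation}\label{eq:A}
\E F(A)=\frac{b^n}{(b)_\lambda}F(I)\qquad(F\in\Pol_\lambda,\ \lambda\vdash n,\ n\ge0).
\end{equation}
If $A'$ is an independent copy of $A$, then for every partition $\mu$
\begin{equation}\label{eq:w}
w(\mu)=\E\prod_i\tr\big[(AA')^{\mu_i}\big].
\end{equation}
If $A=gg'$ with $(g,g')$ admissible and $\Gamma$ is independent of $A$, then
for every polynomial $F$ in two matrices
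\begin{equation}\label{eq:wick}
\int_GF(U,U^*)\,dU=\E\,F(\Gamma g',\,g\Gamma^*).
\end{equation}
\end{theorem}

\begin{proof}
The matrix $A$ exists by Proposition \ref{prop:jensen}(a) and Lemma
\ref{lem:radius}. Since $b^n/(b)_\lambda=d^n/J_\lambda(1^d)$, applying
\eqref{eq:A} in each variable gives
$\E\Z_\lambda(AA')=d^{2n}\Pl(\lambda)/J_\lambda(1^d)$ for $l(\lambda)\le d$.
The other $\Z_\lambda$ vanish in $d$ variables. Thus
$\E p_\mu(AA')=d^{2n}\Wg(\mu)$, which is \eqref{eq:w}.

By the first fundamental theorem of invariant theory there is a polynomial
$H$ on $V$ such that $\int_GF(Ug',gU^*)\,dU=H(gg')$ for all admissible
pairs. In the polar decomposition of $\Gamma$ the unitary factor is Haar
distributed on $G$ and independent of $\Gamma^*\Gamma$. So the mean of
$F(\Gamma g',g\Gamma^*)$ over $\Gamma$ is $\E H(g\Gamma^*\Gamma g')$. We have
$\E e^{b\Tr Y\Gamma^*\Gamma}=\det(1-Y)^{-b}$. By (P2) this mean is therefore
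$T_mH(A)$ with $m_\lambda=(b)_\lambda/b^n$. Its expectation is $H(I)$ by
\eqref{eq:A}, and $H(I)$ is the left side of \eqref{eq:wick}.
\end{proof}

\begin{example}
For the orthogonal group, Wick's theorem turns \eqref{eq:wick} into a single
sum over the pairings $p$ of $\{1,\dots,2n\}$:
\[
\int_{\Ort(d)}O_{i_1j_1}\cdots O_{i_{2n}j_{2n}}\,dO
=d^{-n}\sum_p\E\prod_{\{r,s\}\in p}\delta_{i_ri_s}A_{j_rj_s}.
\]
Here $\E A_{11}^2=b/(b+1)$, which gives $\int O_{11}^4\,dO=3/(d(d+2))$.
\end{example}

\begin{remark}
The closest earlier representation known to us is by inverse Wishart
matrices, whose moments are Weingarten functions at a negative parameter;
see \cite{CMS}. Those matrices are unbounded and have only finitely many
moments. The matrix $A$ is not Hermitian, and its law is not unique.
\end{remark}

\section{Cumulants}

For $S\subset\{1,\dots,l(\mu)\}$ let $\mu_S$ consist of the parts $\mu_i$
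with $i\in S$. The cumulants are defined by
\begin{equation}\label{eq:cum}
w(\mu)=\sum_\pi\prod_{S\in\pi}\kappa(\mu_S),
\end{equation}
the sum being over the set partitions of $\{1,\dots,l(\mu)\}$. Up to
normalization they are the numbers $C_{\pi,\pi,1_n}$ of \cite{CS}. By
\eqref{eq:w} they are joint cumulants of traces of powers of $AA'$. We shall
bound them by showing that the generating function of these traces has no
zeros near the origin. For the role of zeros in the expansion of unitary
integrals, see Novak \cite{No}.

\subsection{Products of determinants}

\begin{proposition}\label{prop:det}
There is an absolute constant $C_0$ with the following property. If $q\ge d$
and $M_1,\dots,M_q\in V$ have norm at most $1$, then the functional $\phi$
with Laplace transform $D(Y)=\prod_j\det(1+M_jY)$ has radius at most $C_0q$.
\end{proposition}

\begin{proof}
We first represent $\phi$ by an unbounded matrix. For $\|Y\|\le\frac12$ we
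have $D(Y)=e^{\Tr Yv(Y)}$, where
\[
v(Y)=\sum_j\int_0^1(1+tM_jY)^{-1}M_j\,dt\in V,\qquad\|v(Y)\|\le2q .
\]
Take $W$ and $(g,g')$ as in (P3), independent. For $0<\epsilon\le\frac12$
put
\begin{equation}\label{eq:B}
B=\epsilon^{-1}gWg'+v\big(\epsilon(gg')^{-1}\big).
\end{equation}
For small $Y$, integrate $e^{\Tr YB}$ over $W$ and apply the
Cauchy--Szeg\H o formula to the function $X\mapsto e^{\Tr Yv(\epsilon X)}$
at the point $Y/\epsilon$. This gives $\E e^{\Tr YB}=e^{\Tr Yv(Y)}=D(Y)$.
Hence $\phi(F)=\E F(B)$ for all polynomials $F$. Now take
$\epsilon=\frac12$. If $\xi_1\ge\dots\ge\xi_d$ are the eigenvalues of $W$,
then $s_i(B)\le2\xi_i+2q$.

Next we limit the growth of $F$. Consider the polynomials which have degree
at most $q$ on every line with direction of the form
$g\diag(1,0,\dots,0)g'$. They form an invariant space, hence a sum of spaces
$\Pol_\lambda$. A minor has degree at most $1$ on such a line, and
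$\Delta_\lambda(\diag(t,1,\dots,1))=t^{\lambda_1}$. So this space is
$\mathcal Q_q$. It contains $D$, and orthogonality gives
$\phi(F)=\phi(\Pi_qF)$.

Let $F\in\mathcal Q_q$ be homogeneous of degree $k$, and let $(g,g')$ be
unitary. Then $F(g\diag(x)g')$ has degree at most $q$ in each $x_i$. The
maximum principle outside a disc, applied in each variable, gives
$|F(X)|\le r^k\|F\|_1\prod_i\max(1,s_i(X)/r)^q$ for all $r>0$. With $r=98q$
we obtain
\[
|\phi(F)|\le(98q)^k\|F\|_1\;\E\prod_i\max\Big(1,\frac{\xi_i}{48q}\Big)^q
\le(98q)^k\|F\|_1\Big(1+\sum_{i=1}^d\frac{\E(\xi_1\cdots\xi_i)^q}{(48q)^{qi}}\Big).
\]
The monic Jack polynomial $P_\lambda$ has nonnegative coefficients. For the
rectangle $\lambda=(q^i)$, (P2) and (P3) therefore give
$\E(\xi_1\cdots\xi_i)^q\le(b_0)_\lambda P_\lambda(1^d)$. Here
$(b_0)_\lambda\le(3q)^{qi}$. In the product
$P_\lambda(1^d)=J_\lambda(1^d)/\prod(\alpha\,\mathrm{arm}+\mathrm{leg}+1)$
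each row contributes at most
$\prod_{j<q}\frac{d+\alpha j}{1+\alpha j}\le\binom{2d+q}q\le8^q$. Hence
\begin{equation}\label{eq:wishart}
\E(\xi_1\cdots\xi_i)^q\le(24q)^{qi},
\end{equation}
and $|\phi(F)|\le2(98q)^k\|F\|_1$. Proposition \ref{prop:jensen}(b) and
Lemma \ref{lem:radius} finish the proof.
\end{proof}

\subsection{Conditional expectations for complex weights}

Let $X$ be a random vector with $\|X\|\le r$, and let $K$ be holomorphic and
without zeros near the closed ball of radius $r$. We say that $K$ is
\emph{$r$-tame for $X$} if
\[
|\E F(X)K(X)|\le\|F\|_r\,|\E K(X)|
\]
for all polynomials $F$. The inequality then holds for all $F$ holomorphic
near the ball. Taking $F=1/K$ shows that $\E K(X)\ne0$. The next lemma is a
holomorphic form of the contraction argument for a Gibbs sampler.

\begin{lemma}\label{lem:gibbs}
Let $X,Y$ be independent, with $\|X\|\le r$ and $\|Y\|\le s$. Let $K(x,y)$
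be holomorphic and without zeros near $\{\|x\|\le4r,\ \|y\|\le4s\}$. Suppose
that $K(\cdot,y)$ is $r$-tame for $X$ whenever $\|y\|\le4s$, and that
$K(x,\cdot)$ is $s$-tame for $Y$ whenever $\|x\|\le4r$. Then $K$ is $1$-tame
for $(X,Y)$ in the norm $\max(\|x\|/r,\|y\|/s)$.
\end{lemma}

\begin{proof}
Put $\psi(F)=\E F(X,Y)K(X,Y)$. Starting from a polynomial $F$, define
\[
F_1(y)=\frac{\E F(X,y)K(X,y)}{\E K(X,y)},\qquad
F_2(x)=\frac{\E F_1(Y)K(x,Y)}{\E K(x,Y)},
\]
and continue alternately. Each step preserves $\psi$ and does not increase
the supremum over $\{\|x\|\le r,\ \|y\|\le s\}$. The function $F_2$ is
holomorphic on the ball of radius $4r$, and
$\|F_2-c\|_{4r}\le\|F_1-c\|_s$ for every constant $c$. The Schwarz lemma
gives $\|F_2-F_2(0)\|_r\le\frac12\|F_1-c\|_s$, and similarly at each later
step. So $F_j-F_j(0)\to0$ uniformly, and $\psi(F)=\lim F_j(0)\psi(1)$. The
claim follows, since $|F_j(0)|$ is at most the supremum of $|F|$.
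\end{proof}

\begin{proposition}\label{prop:zero}
There is an absolute constant $R\ge\rho^2$ with the following property. If
$v$ is a polynomial in one variable with $v(0)=0$ and $\|v\|_R\le1$, then
$\E\exp\big(d\Tr v(AA')\big)\ne0$.
\end{proposition}

\begin{proof}
We prove tameness for four weights in turn.

\emph{Step 1: $\det(1-xY)^{-b}$ is $2\rho$-tame for $A$ if
$\|Y\|\le1/(4\rho)$.} By (P2) and \eqref{eq:A},
\begin{equation}\label{eq:exp}
\E\det(1-AY)^{-b}=e^{b\Tr Y}\qquad(\|Y\|<1/\rho).
\end{equation}
Let $\tilde A=(1-AY)^{-1}A\in V$. For small $Z\in V$ we have
$1-A(Y+Z)=(1-AY)(1-\tilde AZ)$. Hence
\[
\E\,H(\tilde A)\det(1-AY)^{-b}=e^{b\Tr Y}\,\E H(A)
\]
for $H(x)=\det(1-xZ)^{-b}$. Since $(b)_\lambda\neq0$ for $l(\lambda)\le d$,
the Taylor coefficients in $Z$ of these functions span all polynomials. So
the identity holds for all $H$ holomorphic near the ball of radius $2\rho$.
Choosing $H(x)=F((1+xY)^{-1}x)$ gives
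\[
\E F(A)\det(1-AY)^{-b}=e^{b\Tr Y}\,\E F\big((1+AY)^{-1}A\big).
\]
The last argument has norm at most $2\rho$, which proves the claim.

\emph{Step 2: $e^{b\Tr xM}$ is $2\rho$-tame for $A$ if
$\|M\|\le\delta_1=1/(100\rho^2)$.} Write $M=gg'$ with
$\|g\|=\|g'\|=\|M\|^{1/2}$. By Step 1, Lemma \ref{lem:gibbs} applies to
$(A,A')$ with $r=s=2\rho$ and
\[
K(x,y)=\det(1-xgyg')^{-b}=\det(1-yg'xg)^{-b}.
\]
Take test functions of $x$ alone, and note that
$\E K(x,A')=e^{b\Tr xM}$ by \eqref{eq:exp}. (This step is modelled on the
continued fraction for the generalized inverse Gaussian law \cite{LeS}.)

\emph{Step 3: $D(x)=\prod_{j=1}^d\det(1+M_jx)$ is $2\rho$-tame for $A$ if
all $\|M_j\|\le\delta_2$,} where
$\delta_2=\min\big(1/(16\rho),\delta_1/(16C_0)\big)$. Since $d/b\le2$,
Proposition \ref{prop:det} provides a random $B\in V$, independent of $A$,
with $\|B\|\le2C_0\delta_2$ and $\E e^{b\Tr xB}=D(x)$. For $\|x\|\le8\rho$,
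\[
\frac{\E e^{b\Tr(x+z)B}}{\E e^{b\Tr xB}}=\prod_j\det\big(1+(1+M_jx)^{-1}M_jz\big),
\]
and the matrices $(1+M_jx)^{-1}M_j\in V$ have norm at most $2\delta_2$. By
Proposition \ref{prop:det} again, $y\mapsto e^{b\Tr xy}$ is $s$-tame for
$B$, with $s=4C_0\delta_2$. As $4s\le\delta_1$, Step 2 supplies the other
hypothesis of Lemma \ref{lem:gibbs} for $(A,B)$ and $K=e^{b\Tr xy}$. Test
functions of $x$ alone give the claim.

\emph{Step 4.} Let $|a_1|,\dots,|a_d|\le\delta_3=\delta_2/(8\rho)$ and
$K(x,y)=\prod_j\det(1+a_jxy)$. By Step 3 and Lemma \ref{lem:gibbs}, $K$ is
$2\rho$-tame for $(A,A')$ in the norm $\max(\|x\|,\|y\|)$.

Now let $R=\max(e^2/\delta_3,400e^2\rho^2)$, and let $\chi$ be the Taylor
polynomial of order $d$ of $e^{dv}$. Cauchy's estimates give
\[
|\chi(t)e^{-dv(t)}-1|\le2e^{2d}(|t|/R)^{d+1}\le(e^2|t|/R)^d\qquad(|t|\le R/2).
\]
So $\chi$ has no zero in $|t|<R/e^2$, and $\chi(t)=\prod_{j=1}^d(1+a_jt)$
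with $|a_j|\le\delta_3$. Let $K$ be the corresponding weight of Step 4. For
$\|x\|,\|y\|\le2\rho$, the error above is at most $100^{-d}$ at each
eigenvalue of $xy$. Thus $F=e^{d\Tr v(xy)}/K$ satisfies
$|F-1|\le\frac12$ there. By tameness,
$|\E FK-\E K|\le\frac12|\E K|$ and $\E K\ne0$. Hence $\E FK\neq0$.
\end{proof}

\subsection{Asymptotics of the cumulants}

\begin{theorem}\label{thm:cumulants}
For all $d\ge1$ and all $\mu\vdash n$ with $l$ parts,
\begin{equation}\label{eq:cumbound}
|\kappa(\mu)|\le C_1^n\,l!\;d^{\,2-2l},
\end{equation}
where $C_1\ge1$ is absolute. Moreover there are numbers $\gamma_j(\mu)$,
independent of $d$, such that for every $N\ge1$ and all $d,\mu$
\begin{equation}\label{eq:cumexp}
\Big|d^{\,2l-2}\kappa(\mu)-\sum_{j<N}\gamma_j(\mu)d^{-j}\Big|
\le O_N(1)\,C^n\,l!\;d^{-N}.
\end{equation}
\end{theorem}

\begin{proof}
Take $v(x)=\sum_{i=1}^lt_i(x/R)^{\mu_i}$ with $|t_i|\le1/l$. By Proposition
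\ref{prop:zero}, $\log\E e^{d\Tr v(AA')}$ is holomorphic on this polydisc.
It vanishes at $0$, and its real part is at most $d^2$. By the
Borel--Carath\'eodory inequality its modulus is at most $2d^2$ for
$|t_i|\le1/(2l)$. Its coefficient of $t_1\cdots t_l$ is
$d^{2l}R^{-n}\kappa(\mu)$. Cauchy's estimate gives
$|\kappa(\mu)|\le2R^n(2l)^ld^{2-2l}$, whence \eqref{eq:cumbound}.

For the expansion we use the polynomial method of Chen, Garza-Vargas, Tropp
and van Handel \cite{CGTV}. Put $M=C_1^nl!$ and
$Q(x)=\prod_{i,j\le n}(1+\alpha c(i,j)x)^n$. The cumulant is a combination
of products of at most $n$ values of $w$. So by \eqref{eq:wg}, for $d\ge n$
we have $d^{2l-2}\kappa(\mu)=(P/Q)(1/d)$, where $P$ is a Laurent polynomial
with no exponent above $n^3$. By \eqref{eq:cumbound} it is a polynomial. On
the disc $|x|\le1/(4n^4)$ we have $\frac12\le|Q|\le2$.

Let $d_0=8n^6$, and take suprema over $[0,1/d_0]$. Markov's inequality gives
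$\|P'\|\le2n^6d_0\|P\|$. Every point of the interval is within $d_0^{-2}$ of
a point $1/d$ with $d\ge d_0$, where $|P|\le2M$. Hence
$\|P\|\le2M+\frac14\|P\|$. Iterating Markov's inequality, and using Cauchy's
estimates for $1/Q$, we get $\|(P/Q)^{(j)}\|\le O_j(1)n^{12j}M$. Let
$\gamma_j(\mu)$ be the Taylor coefficients of $P/Q$. For $d\ge d_0$,
Taylor's formula bounds the left side of \eqref{eq:cumexp} by
$O_N(1)n^{12N}Md^{-N}$. For $d<d_0$ it is at most
$O_N(1)n^{12N}M\le O_N(1)n^{18N}Md^{-N}$. Finally $n^{18N}\le O_N(1)2^n$.
\end{proof}

Comparing with \eqref{eq:old} for a single part $j$, we find
\begin{equation}\label{eq:single}
|w(j)-\Moeb(j)|\le C^j\varepsilon_d\qquad\text{for all }j,d.
\end{equation}

\begin{remark}
For the unitary group it is known \cite{Co} that
\[
|\gamma_0(\mu)|=\frac{(2n+l-3)!}{(2n)!}\prod_i\frac{(2\mu_i)!}{\mu_i!\,(\mu_i-1)!},
\]
and for the other two groups it changes by a factor $2^{\pm(l-1)}$
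\cite{CS}. This is at least $C^{-n}l!$. So only the value of $C_1$ can be
improved in \eqref{eq:cumbound}.
\end{remark}

\section{Asymptotics of the Weingarten function}

\subsection{Short cycles}

Let $\mu$ have $k_j$ parts equal to $j$, for $1\le j\le h$, and no larger
part. Put $\tau=(k_1,\dots,k_h)/d^2$.

\begin{theorem}\label{thm:short}
For each $h$ there are a constant $c_h\ge C^{-h}$ and functions
$S_0,S_1,\dots$, analytic near $\{\sum|\tau_j|\le c_h\}$, with the following
property. If $l(\mu)\le c_hd^2$, then $w(\mu)/\Moeb(\mu)>0$ and, for every
$N$,
\[
\log\frac{w(\mu)}{\Moeb(\mu)}=\sum_{j<N}d^{\,2-j}S_j(\tau)+O_{h,N}(d^{\,2-N}).
\]
The leading function is
\begin{equation}\label{eq:S0}
S_0(\tau)=\frac12\sum_{i,j\le h}\frac{\gamma_0(i,j)}{\Moeb(i)\Moeb(j)}\,\tau_i\tau_j+O(|\tau|^3).
\end{equation}
\end{theorem}

In particular $N=3$ gives an equivalent of $\Wg(\mu)$, even when the number
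of nontrivial cycles is of order $d^2$.

\begin{proof}
Let $l=l(\mu)\ge1$. For $c_h$ small, $d^2\ge1/c_h$ and \eqref{eq:single}
give $|w(j)-\Moeb(j)|\le\frac12$ for $j\le h$. The sum
$\sum_jk_j\log(w(j)/\Moeb(j))$ has an expansion of the required form, with
no term in $d^2$. It remains to study $w(\mu)/\prod w(\mu_i)$. By
\eqref{eq:cum} this equals $\Xi(\{1,\dots,l\})$, where
\[
\Xi(T)=\sum_{\pi\text{ partition of }T}\ \prod_{S\in\pi,\ |S|\ge2}\eta^{|S|-1}\zeta(S),
\qquad\eta=d^{-2},\quad\zeta(S)=\frac{d^{\,2|S|-2}\kappa(\mu_S)}{\prod_{i\in S}w(\mu_i)} .
\]
By \eqref{eq:cumbound}, $|\zeta(S)|\le L^{|S|}|S|!$ with $L=C^h$.

Regard now $\eta$ and the $\zeta(S)$ as complex variables, subject to
$|\zeta(S)|\le(2L)^{|S|}|S|!$ and $|\eta||T|\le\delta=1/(1000L^2)$. We use
Dobrushin's induction \cite{Do}. For $i\in T$,
\[
\Xi(T)=\Xi(T\setminus i)+\sum_{i\in S\subset T,\ |S|\ge2}\eta^{|S|-1}\zeta(S)\,\Xi(T\setminus S).
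\]
By induction on $|T|$ this gives $\Xi(T)\neq0$ and
\[
\Big|\frac{\Xi(T)}{\Xi(T\setminus i)}-1\Big|\le2L\sum_{j\ge1}(j+1)(4L\delta)^j\le\frac12 .
\]
This proves the positivity, and also that $\log\Xi(T)$ is holomorphic and
bounded by $|T|$.

Put $\Phi(S)=\sum_{T\subset S}(-1)^{|S\setminus T|}\log\Xi(T)$, so that
$\log\Xi(T)=\sum_{S\subset T}\Phi(S)$, and let $s=|S|$. A monomial in the
$\zeta$'s occurs in $\Phi(S)$ only if its sets form a connected family with
union $S$. So $\Phi(S)$ is divisible by $\eta^{s-1}$. By the maximum
principle in $\eta$, the quotient $\hat\Phi(S)$ is bounded by
$2^ss(s/\delta)^{s-1}\le L_1^ss!$, where $L_1=C^h$. For the actual values of
$\zeta$ it depends only on the multiplicities $a=(a_1,\dots,a_h)$ of the
parts of $\mu_S$. Therefore
\begin{equation}\label{eq:mayer}
d^{-2}\log\Xi(\{1,\dots,l\})=\sum_{s\ge2}\ \sum_{|a|=s}\hat\Phi_a
\prod_{j=1}^h\frac{\tau_j(\tau_j-\eta)\cdots(\tau_j-(a_j-1)\eta)}{a_j!}.
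\end{equation}
Choose $c_h\le\delta$ with $(h+2)L_1c_h\le\frac12$. The terms with given $s$
then total at most $2^{-s}$, and we may discard those with $s>d$. We may
also suppose that $d$ is large in terms of $h$ and $N$.

Define $\zeta_x(S)$ by replacing each cumulant in $\zeta(S)$, including the
$w(\mu_i)$, by its expansion \eqref{eq:cumexp} in $x=1/d$. Enlarge $L$ at
the outset, independently of $N$. Then $\zeta_x(S)$ is holomorphic and
bounded by $L^{|S|}|S|!$ on a disc $|x|\le x_{h,N}$, and
$\zeta(S)-\zeta_{1/d}(S)=O_{h,N}(L^{|S|}|S|!\,d^{-N})$. By the Schwarz lemma
in $\zeta$, substituting $\zeta_{1/d}$ for $\zeta$ changes \eqref{eq:mayer}
by $O_{h,N}(d^{-N})$.

After this substitution, and with $\eta=x^2$, the sum of the terms with
given $s$ is holomorphic and bounded by $2^{-s}$ on
\[
|x|\le\min\big(x_{h,N},(c_h/s)^{1/2}\big),\qquad\textstyle\sum|\tau_j|\le2c_h .
\]
Its Taylor coefficients in $x$ of order $j\le N$ are thus
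$O_{h,N}(2^{-s}s^{N/2})$. For $s\le d$, its remainder of order $N$ at
$x=1/d$ is $O_{h,N}(2^{-s}s^{N/2}d^{-N})$. The coefficients of order $j<N$
do not depend on $N$. Summing over $s$ gives the expansion, with analytic
coefficients. The terms with $s=2$ give \eqref{eq:S0}.
\end{proof}

\subsection{Arbitrary cycle types}

From now on we write $\mu=\nu\cup1^{n-k}$, where $\nu\vdash k$ has $s$
parts, all at least $2$. Then $\rk\mu=k-s$ and $k\le2\rk\mu$.

\begin{lemma}\label{lem:identity}
For all $t,d\ge1$ we have $0<w(1^{t-1})\le(1+\alpha t/d^2)^2\,w(1^t)$.
\end{lemma}

\begin{proof}
The measures $\Pl$ are the marginals of Kerov's growth process \cite{Ke}.
Given a diagram with $t-1$ boxes, the new box has $\E\,\alpha c=0$ and
$\E(\alpha c)^2=\alpha(t-1)$. If the diagram has at most $d$ rows, then
$y=d+\alpha c\ge0$, with equality exactly when the new box starts row $d+1$.
Adding the box multiplies $J_\lambda(1^d)$ by $y$. H\"older's inequality
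gives
\[
\E[y^{-1};y>0]\ge\frac{(\E y)^3}{(\E y^2)^2}\ge\frac{d^3}{(d^2+\alpha t)^2}.
\]
Insert this into \eqref{eq:wg}.
\end{proof}

For $l(\lambda)\le d$ put $\wt(\lambda)=1/(j_\lambda J_\lambda(1^d))$. Let
$\lambda\vdash n$ be random, with probability proportional to
$\wt(\lambda)$. By \eqref{eq:wg},
\begin{equation}\label{eq:mean}
\frac{w(\mu)}{w(1^n)}=d^{\,k-s}\,\E\,\omega^\lambda(\mu).
\end{equation}
Set
\[
T=d+\frac{2n}d,\qquad q=\lceil14T\rceil,\qquad
\Theta(\lambda)=\prod_{i:\ \lambda_i>q}\Big(\frac{2\lambda_i}q\Big)^{2\lambda_i}.
\]

\begin{lemma}\label{lem:tail}
We have $\E[\Theta(\lambda);\lambda_1>q]\le4^{-q}$.
\end{lemma}

\begin{proof}
Let $Z_t=\sum_{\lambda\vdash t}\wt(\lambda)=\Wg(1^t)/(\alpha^tt!)$. Lemma
\ref{lem:identity} gives $Z_{t-1}\le T^3Z_t$ for $t\le n$. Let
$\lambda^-=(\lambda_2,\lambda_3,\dots)$. The hooks of the first row give
$j_\lambda\ge4^{-\lambda_1}\lambda_1!^2j_{\lambda^-}$. The skew diagram
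$\lambda/\lambda^-$ has one box in each column $j\le\lambda_1$, and this box
contributes a factor at least $j/2$ to $J_\lambda(1^d)$. Hence
$\wt(\lambda)\le8^{\lambda_1}\lambda_1!^{-3}\wt(\lambda^-)$. By iteration,
\[
\mathbb P(\lambda_1=l_1,\dots,\lambda_r=l_r)\le\prod_{i\le r}(2eT/l_i)^{3l_i}.
\]
For $l>q$ we have $(2l/q)^2(2eT/l)^3\le\frac14$. So the expectation is at
most $\sum_{r\ge1}(\sum_{l>q}4^{-l})^r\le4^{-q}$.
\end{proof}

We also need a bound on $\omega^\lambda(\mu)$ for long $\mu$. For characters
of symmetric groups, bounds of this type are due to F\'eray and \'Sniady
\cite{FS} and, for permutations of any length, to Teyssier \cite{Te}. The
version below covers our three values of $\alpha$ and keeps track of the
long rows.

\begin{lemma}\label{lem:char}
If $\lambda\vdash n$ and $l(\lambda)\le d$, then
$d^{\,k-s}|\omega^\lambda(\mu)|\le(Cqd/n)^k\,\Theta(\lambda)$.
\end{lemma}

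\begin{proof}
Let $E_i$ be the diagonal projection onto the first $i$ coordinates, and let
$\phi_\lambda$ be the functional with Laplace transform
$\Delta_\lambda(I+Y)=\prod_j\det(1+E_{\lambda'_j}Y)$. Computing
$\langle p_\nu e^{p_1},\Delta_\lambda\rangle$ once from the definition and
once by \eqref{eq:pairing}, we obtain a form of the binomial formula of
\cite{OO}:
\begin{equation}\label{eq:binomial}
\frac{n!}{(n-k)!}\,\omega^\lambda(\mu)=\phi_\lambda(p_\nu).
\end{equation}

Divide the columns $j$ into groups. Group $0$ consists of $j\le q$, and
group $u\ge1$ of $2^{u-1}q<j\le2^uq$. Let $n_u$ be the number of boxes in
group $u$. Apply Proposition \ref{prop:det} to each group, adding zero
matrices if necessary. We get $\phi_\lambda(F)=\E F(\sum B_u)$ with
independent $B_u$ and $\|B_u\|\le C_02^uq$. The Laplace transform of $B_u$
is a polynomial of degree $n_u$. So
\[
H(z)=\E\,p_\nu\Big(B_0+\sum_{u\ge1}z_uB_u\Big)
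\]
has degree at most $n_u$ in $z_u$. If $|z_u|=4^{-u}$ for all $u$, then
$|H|\le d^s(2C_0q)^k$. By the maximum principle,
\[
|H(1,1,\dots)|\le d^s(2C_0q)^k\prod_u4^{un_u}.
\]
A box of row $i$ in a group $u\ge1$ has $4^u\le(2\lambda_i/q)^2$, so the
last product is at most $\Theta(\lambda)$. Finally
$n!/(n-k)!\ge(n/e)^k$.
\end{proof}

\begin{theorem}\label{thm:all}
For all $n,d\ge1$ and all $\mu\vdash n$,
\[
\Big|\frac{w(\mu)}{w(1^n)}\Big|\le C^{\rk\mu},\qquad
\Big|\frac{w(\mu)}{w(1^n)}-\Moeb(\mu)\Big|\le C^{\rk\mu}\Big(\frac n{d^2}+\varepsilon_d\Big).
\]
\end{theorem}

\begin{proof}
We may assume $k\ge2$. Note that $|\Moeb(\mu)|\le4^{\rk\mu}$. Put
$c_0=1/(16C_1)$. If $n\ge c_0d^2$, then $qd/n\le C$. The first inequality
follows from \eqref{eq:mean} and Lemmas \ref{lem:tail} and \ref{lem:char},
and it implies the second.

Let $n\le c_0d^2$. It suffices to prove the second inequality. Lemma
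\ref{lem:identity} gives $w(1^{t-1})\le2w(1^t)$ for $t\le n$. Isolating the
block of one part in \eqref{eq:cum} and using \eqref{eq:cumbound}, we get
\begin{equation}\label{eq:ratio}
\frac{w(1^t)}{w(1^{t-1})}=1+\sum_{j\ge1}\binom{t-1}j\kappa(1^{j+1})\frac{w(1^{t-1-j})}{w(1^{t-1})}
=1+O\Big(\frac n{d^2}\Big).
\end{equation}
Put $m=n-k$, and isolate in \eqref{eq:cum} the blocks which contain a part
of $\nu$:
\[
\frac{w(\mu)}{w(1^n)}=\sum_\pi\sum_{(j_S)}\frac{m!}{(m-J)!\prod_Sj_S!}\;
\frac{w(1^{m-J})}{w(1^n)}\prod_{S\in\pi}\kappa(\nu_S\cup1^{j_S}).
\]
Here $\pi$ is a set partition of $\{1,\dots,s\}$, say with $r$ blocks, and
$J=\sum j_S\le m$. The term with $r=s$ and $J=0$ equals
$\Moeb(\mu)+O(C^k(n/d^2+\varepsilon_d))$, by \eqref{eq:single} and
\eqref{eq:ratio}.

Since $(|S|+j)!/j!\le2^{|S|+j}|S|!$, a general term is bounded by
\[
(4C_1)^k\,(4C_1n/d^2)^J\,d^{-2(s-r)}\prod_{S\in\pi}|S|!\,.
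\]
There are at most $2^{r+J}$ families $(j_S)$ with sum $J$. The sum of
$\prod|S|!$ over the partitions with $r$ blocks is
$\binom{s-1}{r-1}s!/r!\le2^sn^{s-r}$. So the terms with given $r$ and $J$
total at most $(16C_1)^k(8C_1n/d^2)^J(n/d^2)^{s-r}$. The sum over
$(r,J)\ne(s,0)$ is $O(C^kn/d^2)$.
\end{proof}

\subsection{The limit at every scale}

A continuous diagram $D$ is the region of the positive quadrant under the
graph of a nonincreasing function. Let $\mathsf h_D(x,y)$ be the hook length
of a point of $D$. Let $\mathsf R_j(D)$ be the free cumulants of the
transition measure of $D$. They are homogeneous of degree $j$, and
continuous on the diagrams contained in a fixed rectangle. For $0<t<\infty$
consider the diagrams of area $t$ in $[0,30(1+t)]\times[0,1]$, and the
functional
\[
\mathcal I(D)=\iint_D\big(2\log\mathsf h_D(x,y)+\log(1+x-y)\big)\,dx\,dy .
\]
In coordinates rotated by $45^\circ$, these diagrams form a compact convex
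set of Lipschitz profiles. The hook integral is a positive definite
quadratic form in the profile plus an affine term \cite{LS,VK}, and the
second integral is affine. The sets where $\mathsf h_D$ or $1+x-y$ is less
than $\epsilon$ have area at most $\epsilon$, so $\mathcal I$ is continuous
by uniform integrability. Hence $\mathcal I$ has a unique minimizer $D_t$.
Put
\[
\Omega_j(0)=\Moeb(j),\qquad\Omega_j(t)=t^{-j}\,\mathsf R_{j+1}(D_t),\qquad\Omega_j(\infty)=1 .
\]
These functions do not depend on the group.

\begin{theorem}\label{thm:limit}
Let $\nu$ be fixed, and let $d\to\infty$ with $n\ge k$ and
$\alpha n/d^2\to t\in[0,\infty]$. Then
\[
\frac{w(\nu\cup1^{n-k})}{w(1^n)}\longrightarrow\prod_i\Omega_{\nu_i}(t).
\]
\end{theorem}

\begin{proof}
The case $t=0$ is contained in Theorem \ref{thm:all}. Let $t>0$. By Lemmas
\ref{lem:tail} and \ref{lem:char}, the event $\lambda_1>q$ is negligible in
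\eqref{eq:mean}, and $d^{k-s}\omega^\lambda(\mu)$ is bounded on its
complement. It suffices to find the limit in probability of this quantity.

Let $t<\infty$, and let $D_\lambda$ be $\lambda$ drawn with boxes of width
$\alpha/d$ and height $1/d$. If $\lambda_1\le q$ and $d$ is large, it lies
in the rectangle above. Uniformly over the $\lambda\vdash n$ which lie in
this rectangle,
\[
-\log\wt(\lambda)=3n\log d+\alpha^{-1}d^2\,\mathcal I(D_\lambda)+o(d^2).
\]
Indeed, each box contributes three factors to $1/\wt(\lambda)$. After
division by $d$ they differ by $O(1/d)$ from $\mathsf h_{D_\lambda}$,
$\mathsf h_{D_\lambda}$ and $1+x-y$ on that box. Along a row each factor is
monotone, with steps at least $\frac12$, and is at least $\frac12$. So the
factors smaller than $\epsilon d$ contribute
$O(d^2\epsilon\log\frac1\epsilon)$, as they do to the integral. There are
only $e^{O(d)}$ diagrams in the rectangle, and some of them converge to
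$D_t$. Hence $D_\lambda\to D_t$ in probability.

By a theorem of Do\l\k ega and F\'eray \cite{DF}, the normalized Jack
character is a polynomial in the free cumulants of the anisotropic diagram.
Its top degree term is $\prod\mathsf R_{\nu_i+1}$, where $\mathsf R_j$ has
degree $j$. In our normalization this says that
\[
\frac{n!}{(n-k)!}\,\omega^\lambda(\mu)=\alpha^{-k}d^{\,k+s}
\Big(\prod_i\mathsf R_{\nu_i+1}(D_\lambda)+O(d^{-1})\Big)
\]
for diagrams in a fixed rectangle. The result follows.

Let $t=\infty$, so that $q=O(n/d)$, and let $\lambda_1\le q$. Along row $i$
each of the three factors equals $\alpha u\exp(O(\log(1+d/u)))$, where $u$
runs over $1,\dots,\lambda_i$. The errors total $O(d^2\log(q/d))=o(n)$. So
\[
-\log\wt(\lambda)=3n\log(\alpha/e)+3\sum_i\lambda_i\log\lambda_i+o(n).
\]
There are at most $(n+1)^d=e^{o(n)}$ diagrams. Comparing with a diagram
whose rows are as equal as possible, and using Pinsker's inequality, we get
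$\sum_{i\le d}|\lambda_i-n/d|=o(n)$ in probability.

Now use \eqref{eq:binomial} and the matrix \eqref{eq:B} with
$M_j=E_{\lambda'_j}$. Since $\sum M_j=\diag(\lambda)$,
\[
\Big\|\frac dnB-\diag\Big(\frac{d\lambda_i}n\Big)\Big\|\le C\epsilon+\frac{d\,\|W\|}{\epsilon n}.
\]
Moreover $\E\|W\|^k\le(24d)^k$ for $d\ge k$, by \eqref{eq:wishart}. Letting
$d\to\infty$ and then $\epsilon\to0$, we obtain
$\E\prod_i\tr[(dB/n)^{\nu_i}]\to1$. This means that
$d^{k-s}\omega^\lambda(\mu)\to1$.
\end{proof}

\section{Examples and optimality of the range}

For $d\ge3$ the first values \cite{Co,CS} are as follows.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
 &w(1,1)&w(2)&w(2,1)\\ \hline
\U(d)&\dfrac{d^2}{d^2-1}&\dfrac{-d^2}{d^2-1}&\dfrac{-d^4}{(d^2-1)(d^2-4)}\\
\Ort(d)&\dfrac{d(d+1)}{(d-1)(d+2)}&\dfrac{-d^2}{(d-1)(d+2)}&\dfrac{-d^3}{(d-1)(d-2)(d+4)}
\end{array}
\]
The symplectic values come from the second row by $d\mapsto-2d$. In all
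three cases $\gamma_0(1,1)=\alpha$ and $\gamma_0(2,1)=-4\alpha$. For $h=2$,
formula \eqref{eq:S0} therefore begins
\[
S_0(\tau)=\tfrac\alpha2\tau_1^2+4\alpha\tau_1\tau_2+O(\tau_2^2+|\tau|^3).
\]
Apply Theorem \ref{thm:short} with $N=3$ to $(2,1^{n-2})$ and to $1^n$. If
$\alpha n/d^2\to t$ and $t$ is small, we get
\[
\frac{w(2,1^{n-2})}{w(1^n)}\longrightarrow
-\exp\big((\partial_2-2\partial_1)S_0(t/\alpha,0)\big)=-1-2t+O(t^2).
\]
So the term $n/d^2$ in Theorem \ref{thm:all} has the right order. Already
for a single transposition, the M\"obius asymptotics does not extend from
$n=o(d^2)$ to $n\le cd^2$ for any $c>0$.

\end{document}
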